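\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\mathrm{span}}

\title{A Short Proof of the List-Decodability of Random Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite field $\F_q$ and $p\in(0,1-1/q)$. We give a short proof of the theorem of Guruswami, H{\aa}stad and Kopparty that a random linear code of rate $1-H_q(p)-\eps$ is, with high probability, list-decodable from a fraction $p$ of errors with lists of size $O(1/\eps)$.

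The proof is self-contained and treats all fields at once. It consists of a union bound and two elementary lemmas.

The key step is to build a basis of the list by passing repeatedly to its largest hyperplane section. If the list is much larger than its dimension, then many points of this basis are confined to the intersection of two distant Hamming balls, and such bases are too few for a random code to contain one.
\end{abstract}

\section{Introduction}

How much redundancy does a code of length $n$ over $\F_q$ need in order to withstand $pn$ errors? For $p\in(0,1-1/q)$, about $q^{H_q(p)n}$ words lie within distance $pn$ of each codeword, where
\[
H_q(p)=p\log_q(q-1)-p\log_q p-(1-p)\log_q(1-p).
\]
So if the rate exceeds $1-H_q(p)$ by a constant, some received word is close to exponentially many codewords. Below this rate one can hope that every received word is close to only a few.

\medskip\noindent{\bf List decoding.}
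The model of Elias~\cite{Eli57} and Wozencraft~\cite{Woz58} makes this hope precise. We write $|z|$ for the Hamming weight of $z$, and $B_n(x,p)=\{y\in\F_q^n:|y-x|\le pn\}$.

\begin{definition}
A code $\cC\subseteq\F_q^n$ is \emph{$(p,L)$-list-decodable} if $|B_n(x,p)\cap\cC|\le L$ for all $x\in\F_q^n$.
\end{definition}

\noindent{\bf Context of this work.}
A completely random code of rate $1-H_q(p)-\eps$ has list size $O(1/\eps)$, by a union bound over all possible lists~\cite{Eli91}. For a random \emph{linear} code, the same bound controls only the dimension of a list, and gives the list size $q^{O(1/\eps)}$ of Zyablov and Pinsker~\cite{ZP81}. Guruswami, H{\aa}stad and Kopparty~\cite{GHK} proved that $O(1/\eps)$ holds for random linear codes as well. Their theorem is the subject of this paper.

\medskip\noindent{\bf Status of the known proofs.}
The proof in~\cite{GHK} reduces the problem to a theorem about the span of random points of a Hamming ball. That theorem is deduced from an estimate for sums of two such points and a Ramsey-type lemma on increasing chains. The Ramsey-type lemma rests in turn on the Sauer--Shelah lemma and, for $q>2$, on a new variant of it. Li and Wootters~\cite{LW}, building on~\cite{GHSZ}, obtained list size $H_2(p)/\eps+2$ by a short potential-function argument, which applies only to $q=2$.

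Several recent papers strengthen the theorem for all $q$. Guruswami, Li and Singhal~\cite{GLS} extend it to average-radius list decoding, and Yuan and Zhu~\cite{YZ} lower the list size to $H_q(p)/\eps+O_{p,q}(1)$. Both invoke the span theorem of~\cite{GHK}. Silas~\cite{Sil} narrows the list size to two values for small $\eps$, using the threshold framework for local properties, the Gibbs variational principle, Fourier analysis and the sunflower lemma. Kumar and Mon~\cite{KM} obtain list size $16q(H_q(p)/\eps+1)$ by developing a polynomial method for Furstenberg sets. (For this last paper we rely on the accounts in~\cite{Sil,YZ}.)

\medskip\noindent{\bf Our contribution.}
We prove the theorem of~\cite{GHK}, for every $q$, by direct counting and without any of these tools. The whole proof is in Sections~\ref{sec:main}--\ref{sec:slice}. The gain is in simplicity. Our constant, like that of~\cite{GHK}, blows up as $p\to1-1/q$, and we do not match the sharper bounds above.

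The difficulty is that a list may have many more points than dimensions, while only independent points make it unlikely to lie in the code. We therefore count only \emph{bases} of lists, and use the remaining points to restrict the basis. If a basis point $u$ and a translate $u+z$ both lie in the ball, and $z$ is a nonzero codeword spanned by differences of earlier basis points, then $z$ has large weight and $u$ has exponentially fewer possible values. We show that a long list of small dimension has a basis in which this happens many times.

Several ingredients come from earlier work. The bound on the dimension is that of~\cite{ZP81}, and the plan of collecting a constant number of exponential savings is that of~\cite{GHK}. The closest argument is Yuan and Zhu's~\cite{YZ}. They too change basis so that several basis points lie in intersections of two balls. They treat balls with nearby centers as a separate case, and they need the span theorem for lists of small dimension. Here the minimum distance of the code excludes nearby centers, and one short induction (Lemma~\ref{lem:slice}) covers all dimensions. Passing to a largest hyperplane section is the geometric form of the residual-code step in Griesmer's bound~\cite{Gri}. A dimension bound is also combined with minimum distance in work on list recovery, for example~\cite{LS}. Finally, it is known that distant balls have a small intersection~\cite{KLT,YZ}; we prove this by the classical Bhattacharyya bound.

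\section{Results and Methods}

Throughout, $q$ is a prime power, $p\in(0,1-1/q)$, $h=H_q(p)<1$ and $B=B_n(0,p)$. A \emph{random linear code of rate $R$} is a uniformly random subspace of $\F_q^n$ of dimension $\lfloor Rn\rfloor$. The following statement covers both the binary and the $q$-ary theorem of~\cite[Theorems 2 and 6]{GHK}.

\begin{theorem}\label{thm:main}
There are $C_{p,q},\delta>0$, depending only on $p$ and $q$, with the following property. For every $\eps\in(0,1-h]$ and all large enough $n$, a random linear code $\cC\subseteq\F_q^n$ of rate $1-h-\eps$ fails to be $(p,C_{p,q}/\eps)$-list-decodable with probability less than $2^{-\delta n}$.
\end{theorem}

The proof uses two lemmas. The first, proved in Section~\ref{sec:balls}, is all we need to know about Hamming balls. Its case $z=0$ is the usual volume bound $|B|\le q^{hn}$.

\begin{lemma}[Two balls]\label{lem:balls}
There is $\rho=\rho(p,q)\in(0,1)$ such that for all $n$ and all $z\in\F_q^n$,
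\[
\bigl|\{u\in B: u+z\in B\}\bigr|\le\rho^{|z|}\,q^{hn}.
\]
\end{lemma}

The second lemma concerns arbitrary sets. The \emph{dimension} of a nonempty set $S\subseteq\F_q^n$ is that of its affine hull. For a sequence of points $u_0,\dots,u_r$ we write
\[
V_i=\spn(u_1-u_0,\dots,u_i-u_0),\qquad V_0=\{0\}.
\]
The sequence is \emph{affinely independent} if $\dim V_r=r$. It is an \emph{affine basis} of $S$ if, in addition, its points belong to $S$ and $S\subseteq u_0+V_r$.

\begin{definition}
Let $u_0,\dots,u_r$ be an affine basis of $S$. An index $i\in[r]=\{1,\dots,r\}$ is \emph{paired in $S$} if $u_i+z\in S$ for some nonzero $z\in V_{i-1}$.
\end{definition}

\begin{lemma}[Slicing]\label{lem:slice}
Every nonempty $S\subseteq\F_q^n$ has an affine basis $u_0,\dots,u_r$ such that
\[
|S|\le q^{t}(qr+1),
\]
where $t$ is the number of indices paired in $S$.
\end{lemma}

We prove this in Section~\ref{sec:slice}. To see how it is used, consider the expected number of bases of lists. The first basis point contributes a factor $q^{hn}$, each later point a factor $q^{-\eps n}$, and each paired index an extra factor $q^{-\Omega(n)}$. So with high probability every list has $r=O(1/\eps)$ and $t=O(1)$, and Lemma~\ref{lem:slice} bounds its size by $O(1/\eps)$.

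\subsection{All block lengths}

The $q$-ary theorem in~\cite{GHK} is worded without a lower bound on $n$, and the proof there can give any exponent $\delta$. For completeness, Section~\ref{sec:all} obtains both features by passing to subcodes.

\begin{theorem}\label{thm:all}
For every $\delta>0$ there is a constant $C_{p,q,\delta}$ such that the conclusion of Theorem~\ref{thm:main}, with list size $C_{p,q,\delta}/\eps$, holds for all $\eps\in(0,1-h]$ and all $n\ge1$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $k=\dim\cC$. A fixed subspace $V$ of dimension $r\le k$ lies in $\cC$ with probability $\prod_{j=0}^{r-1}\frac{q^k-q^j}{q^n-q^j}\le q^{(k-n)r}$, and one of larger dimension never does. Thus for every $V$,
\begin{equation}\label{eq:contain}
\Pr[V\subseteq\cC]\le q^{-(h+\eps)n\dim V}.
\end{equation}
Call a vector \emph{light} if its weight is at most $pn/2$, and \emph{heavy} otherwise. With $\rho$ from Lemma~\ref{lem:balls}, put
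\[
\beta=h-H_q(p/2)\in(0,1),\qquad \gamma=\tfrac p2\log_q(1/\rho)>0,\qquad
\ell=\lceil2/\eps\rceil,\qquad K=\lceil2/\gamma\rceil .
\]

For $r\ge0$ and $I\subseteq[r]$, let $\cF_{r,I}$ be the set of affinely independent sequences $(u_0,\dots,u_r)\in B^{r+1}$ such that for each $i\in I$ there is a heavy $z\in V_{i-1}$ with $u_i+z\in B$. Let $E_{r,I}$ be the event that $V_r\subseteq\cC$ for some sequence in $\cF_{r,I}$.

We count $\cF_{r,I}$ by choosing the points in order. If $i\notin I$, there are at most $q^{hn}$ choices for $u_i$. If $i\in I$, the earlier points determine $V_{i-1}$, so there are at most $q^r$ choices for $z$. By Lemma~\ref{lem:balls}, each leaves at most $q^{(h-\gamma)n}$ choices for $u_i$. Hence, by~\eqref{eq:contain},
\begin{equation}\label{eq:count}
\Pr[E_{r,I}]\;\le\; q^{hn(r+1)}\cdot q^{(r-\gamma n)|I|}\cdot q^{-(h+\eps)nr}
\;=\;q^{r|I|}\cdot q^{(h-\eps r-\gamma|I|)n}.
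\end{equation}

\begin{claim}\label{claim}
A linear code $\cC$ is $(p,q^K\ell)$-list-decodable unless one of the following holds:
\begin{itemize}
\item[\rm(a)] $\cC$ contains a nonzero light vector;
\item[\rm(b)] $E_{\ell,\emptyset}$ occurs;
\item[\rm(c)] $E_{r,I}$ occurs for some $r<\ell$ and some $I\subseteq[r]$ with $|I|=K$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that none of them holds. Fix $x\in\F_q^n$ and let $S=B\cap(\cC-x)$, a translate of the list $B_n(x,p)\cap\cC$. We may assume that $S$ is nonempty. Take $u_0,\dots,u_r$ and $t$ from Lemma~\ref{lem:slice}. Differences of points of $S$ are codewords, so $V_r\subseteq\cC$.

If $r\ge\ell$, then $u_0,\dots,u_\ell$ gives (b). So $r<\ell$. The vector $z$ that pairs an index is a nonzero codeword, and it is heavy because (a) fails. Any $K$ paired indices would therefore give (c), so $t<K$. It follows that $|S|\le q^{K-1}(q(\ell-1)+1)\le q^K\ell$.
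\end{proof}

There are at most $q^{H_q(p/2)n}$ light vectors, so by~\eqref{eq:contain} the event (a) has probability at most $q^{-\beta n}$. Together, (b) and (c) comprise at most $1+\sum_{r=0}^{\ell-1}2^r=2^\ell$ events $E_{r,I}$. Each has $\eps r+\gamma|I|\ge2$, and so has probability at most $q^{\ell K-n}$ by~\eqref{eq:count}. The total probability of (a), (b) and (c) is thus at most
\[
q^{-\beta n}+q^{\ell(K+1)-n},
\]
which is less than $2^{-\beta n/2}$ for large $n$. Since $\ell\le3/\eps$, the theorem follows with $C_{p,q}=3q^K$ and $\delta=\beta/2$. \qed

\section{Proof of Lemma~\ref{lem:balls}}\label{sec:balls}

Let $\nu$ be the distribution on $\F_q$ with $\nu(0)=1-p$ and $\nu(a)=p/(q-1)$ for $a\ne0$, and let $\mu(u)=\prod_{j=1}^n\nu(u_j)$. Since $p/(q-1)<1-p$, every $u\in B$ satisfies
\[
\mu(u)\ge\Bigl(\frac p{q-1}\Bigr)^{pn}(1-p)^{(1-p)n}=q^{-hn}.
\]
Therefore
\[
q^{-hn}\,\bigl|\{u\in B:u+z\in B\}\bigr|
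\le\sum_{u\in\F_q^n}\sqrt{\mu(u)\mu(u+z)}
=\prod_{j=1}^n\sum_{a\in\F_q}\sqrt{\nu(a)\nu(a+z_j)}.
\]
The $j$th factor is $1$ if $z_j=0$. Otherwise it equals
\[
\rho:=2\sqrt{\frac{p(1-p)}{q-1}}+\frac{(q-2)p}{q-1}
=1-\Bigl(\sqrt{1-p}-\sqrt{\frac p{q-1}}\Bigr)^2\in(0,1),
\]
so the product is $\rho^{|z|}$. \qed

\section{Proof of Lemma~\ref{lem:slice}}\label{sec:slice}

We use induction on the dimension $r$ of $S$. If $r=0$, then $|S|=1$ and the bound holds.

Let $r\ge1$, and let $T$ be a largest subset of $S$ of dimension less than $r$. Adding a point of $S\setminus T$ to $T$ raises the dimension to $r$, so $T$ has dimension exactly $r-1$. By induction, $T$ has an affine basis $u_0,\dots,u_{r-1}$ with
\[
|T|\le q^{t'}(q(r-1)+1),
\]
where $t'$ indices are paired in $T$. These indices will remain paired in $S$.

The affine hull of $S$ is the union of $q$ cosets of $V_{r-1}$, which cut $S$ into $q$ slices. By the choice of $T$, each slice has at most $|T|$ points. In particular, the slice that contains $T$ equals $T$, and any point $u_r$ of another slice completes an affine basis of $S$.

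\medskip\noindent{\bf Case 1:} Some slice other than $T$ contains two distinct points $u,u'$. Take $u_r=u$. Then $z=u'-u$ is a nonzero element of $V_{r-1}$, so the index $r$ is paired. Hence $t\ge t'+1$, and
\[
|S|\le q|T|\le q^{t}(qr+1).
\]

\noindent{\bf Case 2:} Every slice other than $T$ has at most one point. Take any $u_r\in S\setminus T$. Then $t\ge t'$, and
\[
|S|\le|T|+q-1\le q^{t}(qr+1).
\]
This completes the induction. \qed

\section{All block lengths}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. If a subcode of codimension at most $s$ in $\cC$ is $(p,L)$-list-decodable, then $\cC$ is $(p,q^sL)$-list-decodable, since it is a union of at most $q^s$ translates of the subcode. We use this remark twice. Put
\[
A=\lceil\delta\rceil+3,\quad \ell=\lceil A/\eps\rceil,\quad K=\lceil A/\gamma\rceil,\quad s=\lceil A/\beta\rceil,\quad c=(A+1)(K+1),
\]
and note that $\ell\le(A+1)/\eps$. The proof of Claim~\ref{claim} is valid for all positive integers $\ell$ and $K$.

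\medskip\noindent{\bf Case 1:} $\eps n\ge c$, so that $n\ge\ell(K+1)$. By~\eqref{eq:count}, the probability of (b) or (c) is at most $2^\ell q^{\ell K-(A-1)n}\le q^{-(A-2)n}$. By~\eqref{eq:contain}, the probability that $\cC$ contains $s$ linearly independent light vectors is at most $q^{-\beta sn}\le q^{-An}$. The sum of these bounds is less than $q^{-(A-3)n}\le2^{-\delta n}$.

Suppose that none of these events occurs. The light codewords span a space of dimension less than $s$; let $\cC'$ be a complement of this space in $\cC$. Then (a) fails for $\cC'$. So do (b) and (c), because $\cC'\subseteq\cC$. By Claim~\ref{claim} and the remark, $\cC$ has list size at most $q^{s+K}(A+1)/\eps$.

\medskip\noindent{\bf Case 2:} $\eps n<c$. If $\dim\cC\le c$, every list has at most $q^c$ elements. Otherwise, a uniformly random subcode of codimension $c$ in $\cC$ is a random linear code of rate $1-h-\eps'$, where $\eps'=\eps+c/n$. Case~1 applies to this subcode, and $\eps'>\eps$. By the remark, $\cC$ has list size at most $q^{c+s+K}(A+1)/\eps$, except with probability less than $2^{-\delta n}$.

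\medskip
In both cases $C_{p,q,\delta}=q^{c+s+K}(A+1)$ suffices. \qed

\end{document}
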